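\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\vol}{\mathrm{vol}}

\title{Tight Bounds for Insertion-Only and Offline\\
Idempotent Range Searching on Random Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given points in $d$ dimensions with weights from a commutative semigroup, an
\emph{orthogonal range query} asks for the sum of the weights in an
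axis-parallel box. Chazelle proved in 1990 that $n$ insertions and queries
require $\Omega(n(\log n/\log\log n)^d)$ semigroup additions. Range trees use
$O(n\log^d n)$. In one dimension, and in all dimensions when deletions are
allowed, range trees are known to be optimal.

We show that in every dimension $d\ge2$ it is Chazelle's bound that is tight,
provided that the semigroup is idempotent and the points are random. Our
algorithm makes $O(n(\log n/\log\log n)^d)$ additions in expectation, even if
the queries are chosen by an adversary who sees the points. The same upper
bound holds for adversarial points and random queries. For the offline problem
with $d\ge3$ we obtain $O(n(\log n/\log\log n)^{d-1})$, which matches
Chazelle's lower bound of 1997. The case in which both points and queries are
adversarial remains open.

The main tool is a monotone network that connects nearby cells in $R^2$ grids
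of different aspect ratios at the cost of $O(R^{1.631})$ grids. It is a
covering graph of a series-parallel network for recursive majority.
\end{abstract}

\section{Introduction}\label{sec:intro}

The semigroup model of Fredman~\cite{Fredman81} and Yao~\cite{Yao82,Yao85}
measures the cost of range searching by the number of times that two weights
are added. It is the setting of the classical lower bounds for orthogonal range
queries~\cite{Fredman81,Yao85,Chazelle90,Chazelle97,HF98,Afshani19}. We study
\emph{idempotent} commutative semigroups, those in which $x+x=x$. Examples are
maximum, bitwise OR and set union.

\begin{definition}[Idempotent range searching]\label{def:problem}
In the \textbf{insertion-only problem}, an algorithm receives $n$ operations
one at a time. Each operation inserts a weighted point of $[0,1]^d$ or queries
a closed axis-parallel box $Q\subseteq[0,1]^d$. A query must be answered at
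once with the sum of the weights inserted in $Q$ so far. In the
\textbf{offline problem}, $n$ points and $n$ boxes are given in advance.

The algorithm may compute with the coordinates for free. It can use the weights
only by adding two stored values and storing the result. Its \textbf{cost} is
the number of additions. It must be correct for all weights from all idempotent
commutative semigroups.
\end{definition}

Equivalently, a stored value is a set of points, an addition is a union, and
the answer to $Q$ must be the set of points in $Q$. Empty answers are free.

Range trees solve the insertion-only problem at cost
$O(n\log^d n)$~\cite{Bentley80,WL85}. Fredman~\cite{Fredman81} showed that this
is optimal if points can also be deleted. A deletion invalidates every stored
sum that contains the point, and lower bounds without deletions turned out to
be harder. Yao~\cite{Yao85} proved $\Omega(n\log n/\log\log n)$ for $d=1$, and
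Chazelle~\cite{Chazelle90} proved $\Omega(n(\log n/\log\log n)^d)$ for all $d$.
Hampapuram and Fredman~\cite{HF98} then closed the gap for $d=1$ by raising
Yao's bound to $\Omega(n\log n)$. To our knowledge, the gap of
$(\log\log n)^d$ has not been narrowed for any $d\ge2$, even for uniformly
random points. The offline problem has a similar gap, between Chazelle's lower
bound $\Omega(n(\log n/\log\log n)^{d-1})$~\cite{Chazelle97} and the roughly
$n\log^{d-1}n$ additions made by range trees.

The one-dimensional case suggests that the $\log\log n$ factors are a weakness
of the proofs. We show that for idempotent semigroups and random points they
are part of the answer.

\subsection{Our Results}\label{sec:results}

Throughout, $d$ is a constant and
\[
  \lambda=\frac{\log n}{\log\log n}.
\]
Our upper bounds need randomness on only one side of the input. The pattern of
insertions and queries is arbitrary and fixed in advance, and we assume one of
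the following.
\begin{description}
\item[Random points.] The points are independent, and each has a density
bounded by a constant. The boxes are arbitrary and may depend on all the
points.
\item[Random boxes.] The points are arbitrary and fixed in advance. Each box,
viewed as the vector of its $2d$ endpoints, has a density bounded by a
constant.
\end{description}
The algorithms are deterministic, are correct on every input, and do not know
the distributions.

\paragraph{The insertion-only problem.}
Our main result determines the cost for random points in every dimension in
which it was unknown.

\begin{theorem}\label{thm:online}
For every $d\ge2$, the insertion-only problem can be solved at expected cost
$O(n\lambda^d)$ for random points and for random boxes. For uniformly random
points there is a distribution of queries on which every algorithm has expected
cost $\Omega(n\lambda^d)$.
\end{theorem}

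In the plane, for example, the optimal amortized cost is
$\Theta((\log n/\log\log n)^2)$.

\paragraph{The offline problem.}
Call a set of $n$ points \emph{well distributed} if every box of volume $v$
contains $O(1+nv)$ of them.

\begin{theorem}\label{thm:offline}
For every $d\ge3$, the offline problem can be solved at expected cost
$O(n\lambda^{d-1})$ for random points and for random boxes. The same bound
holds for every well-distributed point set and every choice of boxes. For
uniformly random points there is a set of at most $n$ boxes on which every
algorithm has expected cost $\Omega(n\lambda^{d-1})$.
\end{theorem}

The new part of both theorems is the upper bound; see Table~\ref{tab:results}.
The lower bounds are essentially Chazelle's. We include short proofs so that
the upper and lower bounds visibly refer to the same inputs. We do not
determine the cost when both points and boxes are adversarial, nor the cost for
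non-idempotent semigroups such as $(\mathbb{N},+)$. The theorems show that any
improvement of Chazelle's bounds in these dimensions has to exploit one of
these two features.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Lower bound & Range trees & Our bound\\
\hline\hline
insertion-only, $d=1$ & $\Omega(\log n)$ \cite{HF98} & $O(\log n)$ & \\
insertion-only, $d\ge2$ & $\Omega(\lambda^d)$ \cite{Chazelle90}
  & $O(\log^d n)$ & $O(\lambda^d)$\\
offline, $d\ge3$ & $\Omega(\lambda^{d-1})$ \cite{Chazelle97}
  & $O(\log^{d-1}n)$ & $O(\lambda^{d-1})$\\
\hline
\end{tabular}
\caption{Additions per operation. The last column is for idempotent semigroups
and random points or boxes. An inverse Ackermann factor is ignored in the
offline bound for range trees.}\label{tab:results}
\end{table}

\paragraph{Techniques.}
We treat time as one more coordinate, so both problems live in some dimension
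$D\ge3$. A range tree of fan-out $b=\log^{\varepsilon}n$ uses grids with
$O(\lambda^{D-1})$ different cell shapes. Such trees match Chazelle's
\emph{static} lower bound when enough storage is available~\cite{Chazelle90}.
The obstacle in our setting is the work of combining nearby cells. It costs
$b^{\Theta(1)}$ per point in each grid, which is more than the large fan-out
saves.

We let many grids share this work. The sharing comes from a series-parallel
graph with $O(6^t)$ edges that contains a separate path for each of $9^t$ cell
shapes. We lift this graph to a network in the unit cube whose edges increase
all coordinates weakly. In the grid of a given shape, the lift of the
corresponding path moves by exactly one cell. The network also creates many
unintended connections. They are harmless, because they respect the dominance
order and a point may be counted more than once.

Several ingredients are standard. Substituting a small network into its own
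edges goes back to Moore and Shannon~\cite{MS56}. The lift is a voltage-graph
covering~\cite{GT87}, and its vertices are placed as in a digital
net~\cite{Niederreiter92}. The role of idempotence in range searching was
studied by Arya, Malamatos and Mount~\cite{AMM06}. The closest earlier upper
bound that we know is due to Afshani~\cite{Afshani19}, who used idempotence on
uniformly placed points to obtain a static structure with linear storage and
query cost $O((\log n\log\log n)^{d-1})$.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines range circuits and reduces both upper bounds
to the existence of one such circuit (Theorem~\ref{thm:circuit}).
Section~\ref{sec:network} builds the shared network, and
Section~\ref{sec:circuit} assembles the circuit from it. The lower bounds are
in Section~\ref{sec:lower}.

\section{Definitions and Observations}\label{sec:prelim}

We write $[B]=\{1,\dots,B\}$. The all-ones vector is $\one$, the $i$th unit
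vector is $\ue_i$, and $\Sigma(a)$ is the sum of the coordinates of $a$.
Inequalities, minima, maxima and congruences of vectors are coordinatewise.
Hidden constants depend only on the dimension and on the bound on the
densities. We assume that $n$ is sufficiently large.

\begin{definition}[Range circuit]
A \emph{range circuit} in dimension $D$ is a directed acyclic graph, together
with a vertex set $\In(p)$ for every point $p\in[0,1]^D$ and a vertex set
$\Out(Q)$ for every closed box $Q\subseteq[0,1]^D$. The box $Q$
\emph{collects} $p$ if there is a path, possibly of length zero, from $\In(p)$
to $\Out(Q)$. The circuit is \emph{sound} if every box collects only points
that it contains. A point of $Q$ that is not collected by $Q$ is \emph{missed}
by $Q$.
\end{definition}

A range circuit does not depend on the input. The next theorem, proved in
Section~\ref{sec:circuit}, provides one that misses very little.

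\begin{theorem}\label{thm:circuit}
For every $D\ge3$ there is a sound range circuit with the following properties.
\begin{enumerate}
\item It has $O(n\lambda^{D-1})$ edges, and all sets $\In(p)$ and $\Out(Q)$
have size $O(\lambda^{D-1})$.
\item For every $s\in[0,1]^D$ there is a set $\Phi(s)\subseteq[-1,1]^D$ that is
a union of $O(\lambda^{D-1})$ boxes of total volume $O(\lambda^{D-1}/n)$. If
$Q$ has side lengths $s$, then every point missed by $Q$ lies in $r+\Phi(s)$
for some corner $r$ of $Q$. There are at most $\log^D n$ distinct sets
$\Phi(s)$.
\end{enumerate}
\end{theorem}

\paragraph{From circuits to algorithms.}
Soundness is what allows a range circuit to be evaluated online.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:online}]
We may assume that $n$ is known. Otherwise we double an estimate of $n$
whenever it is exceeded and replay the insertions, which changes the cost by a
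constant factor.

Take the circuit of Theorem~\ref{thm:circuit} with $D=d+1$. Give the $j$th
operation the time $\theta_j=(n+j)/(2n)$. If it inserts $p$, replace $p$ by
$(p,\theta_j)$. If it queries $Q$, replace $Q$ by
$Q\times[\theta_j-\frac12,\theta_j]$. The new box contains exactly the points
inserted in $Q$ before the query.

The \emph{value} of a vertex $v$ is the sum of the weights of all input points
$p$ such that $\In(p)$ has a path to $v$. It is the sum of the values of the
in-neighbors of $v$ and of the weights of the points with $v\in\In(p)$, where
empty terms are skipped. On a query $Q$, we compute in topological order the
values of all vertices that have a path to $\Out(Q)$ and have not been computed
yet. By soundness, these values involve only points that have already been
inserted. We then add the values of $\Out(Q)$ and the weights of the input
points missed by $Q$. By idempotence, the answer is correct.

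Each vertex is computed at most once. Hence the cost is $O(n\lambda^d)$ plus
the number of \emph{misses}, that is, of pairs of a query and an input point
missed by it. To count the misses, let $X_\theta\subseteq\mathbb{R}^d$ denote
the slice of a set $X\subseteq\mathbb{R}^{d+1}$ at time $\theta$. If $X$ is a
box with sides $x_1,\dots,x_{d+1}=O(1)$, then
\begin{equation}\label{eq:slices}
  \sum_{j=1}^n\vol(X_{\theta_j})\le x_1\cdots x_d\,(2nx_{d+1}+1)
  =O(1+n\vol(X)).
\end{equation}

\emph{Random points.} Enlarge every box of $\Phi(s)$ by $1/n$ in all
directions, which adds $O(1/n)$ to its volume. Translate the result by every
point of $\frac1n\Z^D\cap[0,1]^D$. Over all $s$, this gives $n^{O(1)}$ sets,
and every set $r+\Phi(s)$ with $r\in[0,1]^D$ is contained in one of them. The
number $Y$ of input points in one of these sets is a sum of independent
indicators, and $\E[Y]=O(\lambda^d)$ by~\eqref{eq:slices}. The Chernoff bound
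gives $\Pr[Y\ge y]\le2^{-y}$ for $y\ge6\E[Y]$. Since
$\lambda^d=\omega(\log n)$, with probability $1-n^{-\omega(1)}$ every box
misses only $O(\lambda^d)$ input points. There are never more than $n^2$
misses, so their expected number is $O(n\lambda^d)$.

\emph{Random boxes.} Fix an input point $(p,\theta)$ and one of the $2^D$ kinds
of corner. For a query at time $\theta_j$, this corner is $(r,\theta_j-\eta)$,
where $\eta\in\{0,\frac12\}$ is fixed. The pair formed by $r$ and the spatial
side lengths $s$ has bounded density. So the probability that $(p,\theta)$ lies
in $(r,\theta_j-\eta)+\Phi(s,\frac12)$ is
\[
  O(1)\int_{[0,1]^d}\vol\big(\Phi(s,\tfrac12)_{\theta+\eta-\theta_j}\big)\,ds .
\]
By~\eqref{eq:slices}, applied to reflected and translated boxes, the sum of
these integrals over $j$ is $O(\lambda^d)$. Summing over points and corners
gives $O(n\lambda^d)$ expected misses.
\end{proof}

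\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:offline}]
Use the same algorithm with $D=d$ and no time coordinate. For random points,
each of the $n^{O(1)}$ sets above has volume $O(\lambda^{d-1}/n)$, and the same
Chernoff bound applies because $d-1\ge2$. For random boxes, a fixed point is
missed by a given query with probability
$O(1)\int\vol(\Phi(s))\,ds=O(\lambda^{d-1}/n)$. For a well-distributed set,
summing $O(1+nv)$ over the boxes of $r+\Phi(s)$ shows that each query misses
$O(\lambda^{d-1})$ points.
\end{proof}

\paragraph{Range sums in arrays.}
We also use a standard structure for full arrays~\cite{Yao82,AS87,CR89}. Its
proof is recalled in Appendix~\ref{app:array}.

\begin{fact}\label{fact:array}
For a $D$-dimensional array with $m\le n$ cells, there is a directed acyclic
graph with $O(m(\log\log n)^D)$ edges whose sources are the cells, such that
every subarray is exactly the set of cells with a path to some set of at most
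$3^D$ vertices.
\end{fact}

\section{Our Shared Network for Many Cell Shapes}\label{sec:network}

Fix integers $D\ge3$, $t\ge1$ and $B\ge1$. Let
\[
  R=3^t,\qquad \Delta=12\cdot6^t+1,\qquad
  T=\{u\in\Z^3:\ \Sigma(u)=0,\ 0\le u_1,u_2<R\},
\]
and let $M$ be a prime with
\begin{equation}\label{eq:M}
  M\ge80D^2R^6B^{D+1}.
\end{equation}
Each of the $R^2$ vectors $u\in T$ defines a grid in $[0,1)^D$.

\begin{definition}[$u$-cells]
Let $k_i(u)=1+(u_i+3R)\Delta$ for $i\le3$, and $k_i(u)=1$ for $3<i\le D$. The
\emph{$u$-cells} are the half-open boxes of the regular grid in $[0,1)^D$ with
side $M^{-k_i(u)}$ in direction $i$. For a $u$-cell $C$ and $\delta\in\Z^D$, we
write $C+\delta$ for the cell that is $\delta_i$ steps further in each
direction $i$, if it exists.
\end{definition}

The number of $u$-cells is $M^k$, where $k=D+9R\Delta$ does not depend on $u$.
Handling each grid separately would take at least $9^tM^k$ vertices. This
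section proves the following lemma.

\begin{lemma}\label{lem:network}
There is a directed acyclic graph $\Gamma$ with $O(6^tM^k)$ edges, whose
vertices have positions in $[0,1)^D$, such that:
\begin{enumerate}
\item no coordinate of the position decreases along an edge;
\item for every $u\in T$, every $u$-cell $C$ contains the position of a
designated vertex $\rho_u(C)$;
\item if $\delta\in[B]^D$ and $C+\delta$ exists, then $\Gamma$ has a path from
$\rho_u(C)$ to $\rho_u(C+\delta)$.
\end{enumerate}
\end{lemma}

We construct a small labeled graph in Section~\ref{sec:base} and lift it to
$\Gamma$ in Section~\ref{sec:lift}.

\subsection{The base graph}\label{sec:base}

The edges of the base graph carry labels $\tau(e)\in\Z^3$. An edge $e$ is
\emph{open at $u$} if $\tau(e)\ge u$. In the lift, $\tau_i(e)$ will be the
scale at which $e$ moves in direction $i$, with larger values meaning shorter
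moves.

\begin{lemma}\label{lem:base}
There is a connected directed multigraph $G$ with a source, a sink and
$4\cdot6^t$ edges, with labels satisfying $-3R<\tau_i(e)<3R$, such that for
every $u\in T$:
\begin{enumerate}
\item the edges open at $u$ form a forest when directions are ignored;
\item this forest contains a directed path $P_u$ of length $2^t$ from the
source to the sink;
\item for each $i\in[3]$, exactly one edge $e$ of $P_u$ has $\tau_i(e)=u_i$.
\end{enumerate}
\end{lemma}

The graph is built recursively from periodic families of labels.

\begin{definition}[Classes]
Let $h$ be a power of $3$. An \emph{$h$-class} is a nonempty set of the form
$\cP=\{\tau\in\Z^3:\Sigma(\tau)=h-1,\ \tau\equiv\tau^0\pmod h\}$. It
\emph{accepts} $u\in T$ if some $\tau\in\cP$ satisfies $\tau\ge u$. This $\tau$
is called the \emph{witness}.
\end{definition}

Since $\Sigma(u)=0$, a witness satisfies
\begin{equation}\label{eq:witness}
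  0\le\tau_i-u_i\le h-1\qquad\text{for all }i\in[3].
\end{equation}
In particular, it is unique. The next claim says that acceptance by an
$h$-class is the majority of acceptance by three $3h$-classes, and that the
three never accept together.

\begin{claim}\label{claim:majority}
For every $h$-class $\cP$ there are $3h$-classes $\cP_j$, indexed by
$j\in\Z/3\Z$, with the following property. If $\cP$ does not accept $u$, then
there is no $j$ such that both $\cP_j$ and $\cP_{j+1}$ accept $u$. If $\cP$
accepts $u$ with witness $\tau$, then there is exactly one such $j$, and for
some $i\in[3]$ the two witnesses are
\[
  \tau+2h\ue_i\qquad\text{and}\qquad\tau+h(\one-\ue_i).
\]
\end{claim}

\begin{proof}
Pick $\tau^0\in\cP$ and let $\beta=\tau^0-h\ue_1$. Then $\Sigma(\beta)=-1$ and
$\cP=\{\beta+hx:x\in\Z^3,\ \Sigma(x)=1\}$. Define
\[
  \cP_j=\{\beta+hy:\ y\in\Z^3,\ \Sigma(y)=3,\ y\equiv j\one\pmod3\}.
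\]
These sets are $3h$-classes.

Suppose that $\cP_j$ and $\cP_{j+1}$ accept $u$, with witnesses $\beta+hy$ and
$\beta+hy'$. By~\eqref{eq:witness} for $3h$, all coordinates of $y'-y$ lie in
$[-2,2]$. They are congruent to $1$ modulo $3$ and sum to zero, so
$y'-y=\one-3\ue_i$ for some $i$. Let $x=\min(y,y')$. Then
\begin{equation}\label{eq:split}
  y=x+2\ue_i,\qquad y'=x+\one-\ue_i,\qquad \Sigma(x)=1,\qquad
  x\equiv j\one+\ue_i\pmod3 .
\end{equation}
As $\beta+hx\ge u$, the class $\cP$ accepts $u$ with witness $\beta+hx$.

Conversely, let $\cP$ accept $u$ with witness $\beta+hx$. The nine vectors
$j\one+\ue_i$ are distinct modulo $3$, so they represent all nine residue
vectors whose sum is $1$ modulo $3$. Thus exactly one pair $(j,i)$ satisfies
the congruence in~\eqref{eq:split}. For this pair, the vectors $y,y'\ge x$
defined by~\eqref{eq:split} give witnesses for $\cP_j$ and $\cP_{j+1}$. By the
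previous paragraph and the uniqueness of the witness of $\cP$, no other $j$
works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
We define a two-terminal graph $G(\cP)$ for every $h$-class $\cP$, where
$h=R,R/3,\dots,1$.

If $h=R$, then $G(\cP)$ consists of parallel edges from the source to the sink,
one for each label $\tau\in\cP$ with $0\le\tau_1,\tau_2<2R$. There are four
such labels, and they satisfy $-3R<\tau_3<R$. By~\eqref{eq:witness}, they
include the witness of every accepted $u\in T$.

If $h<R$, then $G(\cP)$ has three branches in parallel. Branch $j$ is a fresh
copy of $G(\cP_j)$ followed in series by a fresh copy of $G(\cP_{j+1})$.

We prove the following for $h=3^{t-m}$ by induction on $m$. The graph $G(\cP)$
has $4\cdot6^m$ edges. Its edges open at $u$ form a forest, which connects the
terminals if and only if $\cP$ accepts $u$. In that case, let $\tau$ be the
witness. Then the connecting path is directed and has length $2^m$, all its
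labels are at least $\tau$, and in each coordinate exactly one of its labels
agrees with $\tau$.

For $m=0$ this follows from the uniqueness of the witness. For $m>0$, the open
edges of each branch form a forest. By Claim~\ref{claim:majority}, exactly one
branch connects the terminals if $\cP$ accepts $u$, and none does otherwise. So
the union is again a forest. In each coordinate, one of the two witnesses in
Claim~\ref{claim:majority} agrees with $\tau$ and the other is larger. This
gives the statement about the labels.

Finally, let $G=G(\cP)$ for the $1$-class $\cP=\{\tau:\Sigma(\tau)=0\}$. This
class accepts every $u\in T$ with witness $u$.
\end{proof}

\subsection{Lifting the base graph}\label{sec:lift}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Take three copies $G_1,G_2,G_3$ of $G$ and merge all six terminals into one
vertex $o$. Number the edges of the copies by $1,\dots,\Delta-1$. For each $i$
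with $3<i\le D$, add a loop at $o$. Call the resulting graph $G^*$. For
$u\in T$ and $i\in[D]$, define a closed walk $W_{u,i}$ at $o$: it is the path
$P_u$ in $G_i$ if $i\le3$, and loop $i$ otherwise. The proof has three steps.
\begin{enumerate}
\item We assign digit vectors to the edges so that $W_{u,i}$ advances by one
$u$-cell in direction $i$.
\item We find one set of digit vectors that is invariant under all closed walks
and has exactly one element in each $u$-cell, for every $u\in T$.
\item We lift $G^*$ over this set and repair the few paths on which a digit
overflows.
\end{enumerate}

\noindent\textbf{Step 1.}
Let $U$ be the vector space over $\F_M$ with coordinates $x_{i,j}$, called
\emph{digits}. Here $j\in[6R\Delta]$ for $i\le3$, and $j=1$ for $3<i\le D$.
Reading digits as integers in $\{0,\dots,M-1\}$, we give $x\in U$ the position
whose $i$th coordinate is $\sum_jx_{i,j}M^{-j}$. Let $\pi_u:U\to\F_M^k$ be the
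projection to the digits with $j\le k_i(u)$. Then $\pi_u(x)$ is the address of
the $u$-cell containing this position.

We assign a $0/1$ vector $\gamma(e)\in U$ to each edge $e$ of $G^*$. Loop $i$
has a single one, in digit $(i,1)$. If the edge numbered $e$ belongs to $G_i$,
then $\gamma(e)$ has four ones:
\begin{itemize}
\item a \emph{counter} in digit $\big(i,\ 1+(\tau_i(e)+3R)\Delta\big)$;
\item for each $l\in[3]$, a \emph{tag} in digit
$\big(l,\ 1+(\tau_l(e)+3R)\Delta+e\big)$.
\end{itemize}
Comparing indices modulo $\Delta$ shows that a tag digit of $e$ is used by no
other edge. Extend $\gamma$ linearly to $\F_M^{E(G^*)}$, and identify a walk
with its vector of edge multiplicities.

If $e$ is open at $u$, then $\pi_u$ discards all its tags. If moreover
$e\in G_i$, then $\pi_u$ keeps its counter only when $\tau_i(e)=u_i$, and the
counter is then in digit $(i,k_i(u))$. Lemma~\ref{lem:base} therefore gives
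\begin{equation}\label{eq:step}
  \pi_u(\gamma(W_{u,i}))\ \text{ is the unit vector of digit }(i,k_i(u)).
\end{equation}
This also holds for the loops.

\medskip\noindent\textbf{Step 2.}
Let $Z\subseteq\F_M^{E(G^*)}$ be the space of circulations, that is, of flows
that are conserved at every vertex. Let $\Lambda=\gamma(Z)$.

\begin{claim}\label{claim:injective}
For every $u\in T$, we have $\Lambda\cap\ker\pi_u=\{0\}$.
\end{claim}

\begin{proof}
Let $z\in Z$ and $\pi_u(\gamma(z))=0$. If an edge $e$ of one of the copies is
not open at $u$, then $\tau_l(e)\le u_l-1$ for some $l$. Its tag in direction
$l$ has index less than $k_l(u)$, and this digit of $\gamma(z)$ equals $z_e$.
So $z_e=0$.

Hence the restriction of $z$ to $G_i$ is a flow on the forest of
Lemma~\ref{lem:base}, conserved at all vertices other than the terminals. Such
a flow is a multiple of $P_u$. It follows that
$z=\sum_{i\in[D]}\alpha_iW_{u,i}$, and~\eqref{eq:step} forces $\alpha_i=0$ for
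all $i$.
\end{proof}

\begin{claim}\label{claim:net}
There is a subspace $S$ with $\Lambda\subseteq S\subseteq U$ such that
$\pi_u:S\to\F_M^k$ is a bijection for every $u\in T$.
\end{claim}

\begin{proof}
Start with $S=\Lambda$, on which all maps $\pi_u$ are injective. While
$\dim S<k$, each $S+\ker\pi_u$ is a proper subspace of $U$, so it contains at
most a $1/M$ fraction of $U$. Since $|T|=R^2<M$, some vector lies in none of
these subspaces. Adding it to $S$ keeps all maps $\pi_u$ injective.
\end{proof}

\noindent\textbf{Step 3.}
For a vertex $v$ of $G^*$, let $S_v=S+\gamma(f)$, where $f$ is a unit flow from
$o$ to $v$ (and $S_o=S$). The choice of $f$ does not matter because
$\Lambda\subseteq S$. For the same reason, $S_v+\gamma(e)=S_{v'}$ for every
edge $e$ from $v$ to $v'$.

The vertices of $\Gamma$ are the pairs $(v,x)$ with $x\in S_v$, placed at the
position of $x$. For each edge $e$ from $v$ to $v'$ and each $x\in S_v$, we
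include the edge from $(v,x)$ to $(v',x+\gamma(e))$, unless this addition turns
a digit $M-1$ into $0$. This gives at most $(\Delta+D)M^k$ edges. Along each of
them, some coordinate increases and none decreases. For a $u$-cell $C$, let
$\rho_u(C)=(o,x)$, where $x$ is the unique element of $S$ with position in $C$.

Call $x\in S$ \emph{safe} if all its digits are less than $M-DBR$. Suppose that
$\rho_u(C)=(o,x)$ with $x$ safe, and let $\delta\in[B]^D$. Starting at $(o,x)$,
follow $W_{u,i}$ exactly $\delta_i$ times, for $i=1,\dots,D$. This walk has at
most $DB2^t\le DBR$ edges, and each edge raises a digit by at most one. So no
digit overflows, and the walk lifts to a path in $\Gamma$. The path ends at a
vertex $(o,x')$ with $x'\in S$. By~\eqref{eq:step}, the position of $x'$ lies
in $C+\delta$. Hence $(o,x')=\rho_u(C+\delta)$.

If $x$ is not safe, we add a direct edge from $\rho_u(C)$ to $\rho_u(C+\delta)$
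for every $\delta\in[B]^D$ such that $C+\delta$ exists. These edges increase
all coordinates, so $\Gamma$ is acyclic and has all three properties.

It remains to count the direct edges. Each digit is a linear function on $S$,
so it is either identically zero or uniformly distributed. There are at most
$18R\Delta+D\le80DR^3$ digits, as $\Delta\le13R^2$. By~\eqref{eq:M}, the
fraction of elements of $S$ that are not safe is at most
\[
  80DR^3\cdot\frac{DBR}{M}\le\frac1{R^2B^D}.
\]
Each such element gives at most $R^2B^D$ direct edges. So there are at most
$M^k$ of them, and $\Gamma$ has $O(6^tM^k)$ edges in total.
\end{proof}

\section{Our Range Circuit}\label{sec:circuit}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
We first fix the parameters. Let $M$ be a prime between $\log^{1/3}n$ and
$2\log^{1/3}n$, and set
\[
  c=20D^2,\quad b=M^{1/c},\quad B=\lceil b^{2D+2}\rceil,\quad
  K=\lceil\log_bn\rceil-2,\quad L=K+2D+2 .
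\]
The number $b$ need not be an integer. It is a fixed positive power of
$\log n$, up to a constant factor. Hence $K,L=\Theta(\lambda)$, and
\begin{equation}\label{eq:KL}
  n/b^2\le b^K<n/b,\qquad nb^{2D}\le b^L<nb^{2D+1}.
\end{equation}
Let $t$ be the least integer with $(3/2)^t\ge b^{2D+1}$, and define $R$,
$\Delta$, $T$ and $k$ as in Section~\ref{sec:network}. Then
$R\le(3/2)^{3t}=O(b^{6D+3})$, so $R^6B^{D+1}=O(b^{2D^2+40D+20})$. This is
$o(M)$ for $D\ge3$. Thus~\eqref{eq:M} holds, and Lemma~\ref{lem:network}
provides a network $\Gamma$.

Let $\sigma=c\Delta$ and $J=6R\sigma$. Then $M^\Delta=b^\sigma$, and
$M\le M^{k_i(u)}\le b^J$ for all $u\in T$ and $i\in[D]$. Since $J=O(R^3)=o(M)$,
for large $n$ we have
\begin{equation}\label{eq:slack}
  b\ge4,\qquad 2B\le M,\qquad Jb^{D+2}\le M^2\le L .
\end{equation}

A \emph{shape} is a vector $a\in\Z_{\ge0}^D$. It describes boxes with sides
$b^{-a_i}$. For $0<x\le1$, let $\lev(x)$ be the integer $\ell\ge0$ with
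$b^{-\ell}\le x<b^{1-\ell}$, and let $\lev(0)=\infty$. Consider a box $Q$ with
side lengths $s$ and a point $p\in Q$. Let $\mu_i$ be the distance from $p$ to
the nearer of the two facets of $Q$ orthogonal to direction $i$, and define
\[
  \ell_i=\lev(\mu_i),\qquad g_i=\lev(s_i).
\]
Note that $\ell_i\ge g_i$.

The circuit is a disjoint union of two parts, and the sets $\In$ and $\Out$ are
the unions of those of the parts. Step~1 collects the points that are deep
inside $Q$. Step~2 uses $\Gamma$ to collect almost all other points. Step~3
bounds what is left.

\medskip\noindent\textbf{Step 1.}
For every shape $a$ with $\Sigma(a)=K$, cover $[0,1]^D$ by a grid of at most
$2^Db^K$ half-open cells with sides $b^{-a_i}$. Build the graph of
Fact~\ref{fact:array} on this array. Put the cell of $p$ into $\In(p)$. The
cells contained in $Q$ form a subarray, and we put the at most $3^D$ vertices
that represent it into $\Out(Q)$. This part is sound. It adds $O(K^{D-1})$
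vertices to each set $\In(p)$ and $\Out(Q)$. By~\eqref{eq:KL}, its number of
edges is
\[
  O\big(K^{D-1}\,(n/b)\,(\log\log n)^D\big)=O(n\lambda^{D-1}).
\]

\begin{claim}\label{claim:coarse}
If $\Sigma(\ell)\le K$, then $Q$ collects $p$.
\end{claim}

\begin{proof}
Choose a shape $a\ge\ell$ with $\Sigma(a)=K$. The cell of $p$ has sides
$b^{-a_i}\le\mu_i$, so it is contained in $Q$.
\end{proof}

\noindent\textbf{Step 2.}
We describe the construction for the upper corner of a box. The circuit also
contains its images under the $2^D$ coordinate reflections of the cube, which
handle the other corners.

For a shape $a$ with $\Sigma(a)=L$, define $u=u(a)\in T$ by
$u_i=\lfloor a_i/\sigma\rfloor\bmod R$ for $i=1,2$. Define the \emph{window
size} $w(a)$ by
\[
  w_i(a)=b^{-a_i}M^{k_i(u)}.
\]
If $[0,1)^D$ is scaled to a box with sides $w(a)$, then the $u(a)$-cells get
sides exactly $b^{-a_i}$. Many shapes have the same window size.

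\begin{claim}\label{claim:windows}
The number of distinct window sizes is $O(L^{D-1}/9^t)$.
\end{claim}

\begin{proof}
Pad $u$ with zeros to length $D$. Since $M^\Delta=b^\sigma$, we have
$w_i(a)=b^{-(a_i-\sigma u_i)}M^{k_i(0)}$. So it suffices to count the vectors
$a-\sigma u(a)$. Each of the first two coordinates is an integer in $[0,L]$
whose remainder modulo $\sigma R$ is less than $\sigma$. There are at most
$L/R+\sigma\le2L/R$ such integers, by~\eqref{eq:slack}. Each coordinate $i>3$
takes at most $L+1$ values. The third coordinate is determined by the others,
because the sum is $L$.
\end{proof}

Discard the window sizes that have a coordinate greater than $1$. For each
remaining size $w$, a \emph{$w$-window} is a half-open box with sides $w$ that
meets $[0,1]^D$ and has its lower corner in $\prod_i\frac{w_i}2\Z$. There are
$O(1/\prod_iw_i)$ such windows, and every point of the cube lies in $2^D$ of
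them. Two points of the cube that differ by at most $w_i/2$ in each coordinate
$i$ lie in a common $w$-window.

Place one scaled copy of $\Gamma$ in every window. The copies are
vertex-disjoint. Since $\prod_iw_i=b^{-L}M^k$, the copies for one size $w$ have
$O(6^tb^L)$ edges. By Claim~\ref{claim:windows}, \eqref{eq:KL} and the choice
of $t$, the total number of edges is
\[
  O\big(L^{D-1}(2/3)^t\,b^L\big)=O(n\lambda^{D-1}).
\]

For each shape $a$ with $\Sigma(a)=L$ and $w(a)\le\one$, we extend the sets
$\In$ and $\Out$ as follows. Here $u=u(a)$, and $C(x)$ is the $u$-cell of the
window under consideration that contains $x$.
\begin{itemize}
\item In every $w(a)$-window that contains $p$, add $\rho_u(C(p)+\one)$ to
$\In(p)$, if this cell exists.
\item Let $Q$ have upper corner $r$ and side lengths $s$. If $w(a)\le s$, then
in every $w(a)$-window that contains $r$, add $\rho_u(C(r)-\one)$ to
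$\Out(Q)$, if this cell exists.
\end{itemize}
This adds $O(L^{D-1})$ vertices to each set.

To check soundness, consider a path from $\In(p)$ to $\Out(Q)$ in this part.
Its two ends may come from different shapes, but it stays in the copy of
$\Gamma$ of one window, of some size $w\le s$. It starts at a position that is
at least $p$ and ends at a position that is at most $r$. Hence $p\le r$. Both
$p$ and $r$ lie in the window, so $p\ge r-w\ge r-s$. Therefore $p\in Q$.

\begin{claim}\label{claim:fine}
If $K<\Sigma(\ell)\le L-D$ and $\ell_i\ge g_i+J$ for all $i$, then $Q$ collects
$p$.
\end{claim}

\begin{proof}
After a reflection, we may assume that $\mu_i=r_i-p_i$ for all $i$, where $r$
is the upper corner of $Q$. Choose a shape $a\ge\ell+\one$ with $\Sigma(a)=L$.
Then $1\le a_i-\ell_i\le L-K-1=2D+1$, and so
\begin{equation}\label{eq:gap}
  b\le\mu_i/b^{-a_i}<B\qquad\text{for all }i.
\end{equation}
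Let $u=u(a)$ and $w=w(a)$. We have $w_i\le b^{J-a_i}\le b^{-g_i}\le s_i\le1$,
so the shape $a$ is used both for $p$ and for $Q$. Also,
$\mu_i<Bb^{-a_i}\le Mb^{-a_i}/2\le w_i/2$, so some $w$-window contains both $p$
and $r$.

In this window, write $C(r)=C(p)+m$. Each $m_i$ differs from $\mu_i/b^{-a_i}$
by less than $1$. By~\eqref{eq:gap} and $b\ge4$, we get $m-2\cdot\one\in[B]^D$.
The cells $C(p)+\one$ and $C(r)-\one$ exist, since they lie between $C(p)$ and
$C(r)$. Lemma~\ref{lem:network} now gives a path from
$\rho_u(C(p)+\one)\in\In(p)$ to $\rho_u(C(r)-\one)\in\Out(Q)$.
\end{proof}

\noindent\textbf{Step 3.}
For a shape $a$, let $X(a)=[-1,1]^D\cap\prod_i[-b^{1-a_i},b^{1-a_i}]$. Its
volume is at most $2^Db^{D-\Sigma(a)}$. Define $\Phi(s)$ as the union of the
boxes $X(a)$ over the shapes $a$ of the following two kinds.
\begin{enumerate}
\item[(A)] $\Sigma(a)=L-D$. There are $O(L^{D-1})$ such shapes.
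By~\eqref{eq:KL}, each box has volume $O(1/n)$.
\item[(B)] $K<\Sigma(a)\le L-D$, and $g_i\le a_i<g_i+J$ for some $i$. The sum
takes $O(1)$ values, so there are $O(JL^{D-2})$ such shapes.
By~\eqref{eq:KL}, each box has volume $O(b^{D+2}/n)$.
\end{enumerate}
By~\eqref{eq:slack}, these are $O(L^{D-1})$ boxes of total volume
$O(L^{D-1}/n)$. The set $\Phi(s)$ depends only on the numbers $\min(g_i,L)$, so
there are at most $(L+1)^D\le\log^Dn$ distinct sets.

Suppose that $Q$ misses $p$, and let $r$ be a corner of $Q$ with
$|p_i-r_i|=\mu_i$ for all $i$. Then $p-r\in X(a)$ for every shape $a\le\ell$.
If $\Sigma(\ell)\ge L-D$, including the case that it is infinite, then some
shape $a\le\ell$ is of kind (A). Otherwise, Claims~\ref{claim:coarse}
and~\ref{claim:fine} imply that $\ell$ itself is of kind (B). In both cases
$p\in r+\Phi(s)$.
\end{proof}

\section{Matching Lower Bounds for Random Points}\label{sec:lower}

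This section proves the lower bounds in Theorems~\ref{thm:online}
and~\ref{thm:offline}, adapting the arguments of
Chazelle~\cite{Chazelle90,Chazelle97}. We identify stored values with sets of
points. By fixing its random choices, we may assume that the algorithm is
deterministic. Both proofs use the fact that a computation that combines $y$
distinct values into one makes at least $y-1$ additions. The parameters $b$ and
$L$ are chosen afresh in each proof.

\subsection{The insertion-only problem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:online}]
It suffices to consider $2n$ operations. In round $j\in[n]$, insert a uniform
point $p^j\in[0,1]^d$, and then query the box with lower corner $0$ and upper
corner $q^j$, where $q^j$ is uniform in $[\frac12,1]^d$. All choices are
independent.

Let $L=\lfloor\lambda/(4d)\rfloor$ and $b=n^{1/L}\ge\log^{4d}n$. Let $A$ be the
set of vectors $a\in\Z_{\ge1}^d$ with $\Sigma(a)<L$, and let
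$h=|A|=\Theta(\lambda^d)$. For a round $j>n/2$ and $a\in A$, define
\[
  X_{j,a}=\{p^m:\ 0\le j-m<b^{\Sigma(a)}\ \text{ and }\
  0\le q^j_i-p^m_i\le b^{-a_i}\text{ for all }i\}.
\]
At least $b^{\Sigma(a)}$ indices $m$ qualify, and each of their points meets
the spatial condition with probability $b^{-\Sigma(a)}$. So $X_{j,a}$ is
nonempty with probability at least $1-1/e$. Let $Y_j$ be the number of $a\in A$
for which it is nonempty.

Call a value \emph{early} if it is a single point or the result of one of the
first $nh$ additions. Let $F_j$ be the event that some early value, available
before $q^j$ is revealed, is contained in the $j$th query box and meets both
$X_{j,a}$ and $X_{j,a'}$ for some $a\ne a'$.

Fix $a\ne a'$ with $\Sigma(a)\le\Sigma(a')$, and let $H=b^{\Sigma(a)}$. A value
as above has its latest point in one of the last $\lceil H\rceil$ rounds. For a
given value, this holds in at most $2H$ rounds. Moreover, the coordinatewise
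maximum $z$ of its points satisfies $0\le q^j_i-z_i\le b^{-\max(a_i,a'_i)}$ for
all $i$. Since $\Sigma(\max(a,a'))\ge\Sigma(a)+1$ and $q^j$ is independent of
the past, this has probability at most $2^d/(bH)$. There are at most $n(h+1)$
early values, so
\[
  \sum_{j>n/2}\Pr[F_j]\le h^2\cdot n(h+1)\cdot2H\cdot\frac{2^d}{bH}=o(n).
\]

If the cost is at most $nh$, then all values are early. In that case, unless
$F_j$ occurs, the $j$th answer combines at least $Y_j$ older values, which
takes $Y_j-1$ new additions. So the cost is at least
$\sum_{j>n/2}(Y_j-1-h\cdot1_{F_j})$. This also holds when the cost exceeds
$nh$. The expectation of the sum is $\Omega(nh)=\Omega(n\lambda^d)$.
\end{proof}

\subsection{The offline problem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:offline}]
Let $L=\lfloor\lambda/(4d)\rfloor$, and let $h=\Theta(\lambda^{d-1})$ be the
number of vectors $a\in\Z_{\ge0}^d$ with $\Sigma(a)=L$. Define $b$ by
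$b^L=n/(2^dh)$, so that $b\ge\log^{3d}n$. For each such $a$, cover the cube by
a grid with sides $b^{-a_i}$, and query all its cells, clipped to the cube.
There are at most $h2^db^L=n$ queries. Almost surely, each point lies in
exactly $h$ of them.

Call a point \emph{isolated} if no other point shares two query boxes with it.
Two boxes from different grids intersect in volume at most $b^{-L-1}$. So a
given point fails to be isolated with probability at most
$nh^2b^{-L-1}=2^dh^3/b=o(1)$.

Consider a box with $y$ isolated points. Trace the computation of its answer
backwards, stopping at values with at most one isolated point. We reach at
least $y$ such values. Hence we pass at least $y-1$ additions whose results lie
in the box and contain two isolated points. Such a result lies in no other
query box. Summing over the boxes, the expected cost is at least
$(1-o(1))nh-n=\Omega(n\lambda^{d-1})$.
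\end{proof}

\appendix
\section{Missing Proof from Section~\ref{sec:prelim}: Range Sums in Arrays}
\label{app:array}

\begin{proof}[Proof of Fact~\ref{fact:array}]
Consider first a one-dimensional array of length $x$. Store all singletons. If
$x\ge3$, cut the array into blocks of length $\lceil\sqrt x\,\rceil$, the last
of which may be shorter. Store all prefixes and suffixes of the blocks and all
unions of consecutive blocks, and recurse inside each block. Each level of the
recursion stores $O(x)$ intervals, and there are $O(\log\log n)$ levels. Every
stored interval other than a singleton is a union of two shorter stored
intervals. An arbitrary interval either lies in one block, or consists of a
suffix, a run of blocks and a prefix. So it is a union of at most three stored
intervals.

In $D$ dimensions, take as vertices all products of stored intervals, one for
each axis. There are $O(m(\log\log n)^D)$ of them. For each product that is not
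a single cell, split one factor into two shorter stored intervals, and add
edges from the two resulting products. The cells with a path to a product are
exactly the cells that it contains. Every subarray is a union of at most $3^D$
products.
\end{proof}

\end{document}
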